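\documentclass[fleqn,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\D}{\mathbb D}
\newcommand{\bA}{\mathbb A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\cV}{\mathcal V}
\newcommand{\g}{\mathfrak g}
\newcommand{\ri}{\mathrm i}
\newcommand{\red}{\mathrm{red}}
\newcommand{\UU}{\operatorname{U}}
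\newcommand{\disk}{\operatorname{D}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Res}{\operatorname{Res}}

\begin{document}

\begin{center}
{\Large\bf Compact elliptic spin Ruijsenaars--Schneider systems\\[2pt]
from finite-dimensional quasi-Hamiltonian reduction}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We construct a compact real form of the elliptic spin Ruijsenaars--Schneider model with dynamical inhomogeneities, for any number $n$ of particles and $d$ of spin components, and prove its Liouville integrability. The phase space is a closed symplectic manifold of dimension $2nd$ that does not depend on the elliptic modulus. It compactifies the quasi-Hamiltonian quotient on which Fairon and Feh\'er found a real form of the trigonometric model. The elliptic Lax matrix is an explicit product of Birkhoff connection matrices, defined globally on the finite-dimensional unreduced space. The construction works for every compact connected Lie group. It gives an elliptic Liouville integrable system on each symplectic stratum of the moduli space of flat connections on a punctured torus whose boundary holonomies are of minuscule type. For $\UU(n)$ we derive the equations of motion, which include those of Krichever and Zabrodin. For punctures of rank one we also give Darboux coordinates and determine exactly which Lax matrices and spectral curves occur.
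\end{abstract}

\tableofcontents

\section{Introduction}\label{S:I}

Rational and trigonometric many-body systems of Calogero--Moser and Ruijsenaars--Schneider (RS) type can be obtained by reduction from finite-dimensional phase spaces \cite{KKS,FK,CF,AO}. Besides a Lax matrix, this method supplies a global phase space on which the flows are complete. To our knowledge, elliptic RS systems have so far been obtained by reduction only from infinite-dimensional spaces \cite{AFM,AHP}. We show that they are already present on the finite-dimensional quotients. The phase space of the trigonometric model can be kept, and only the Hamiltonians need to be changed.

Our starting point is the work of Fairon and Feh\'er \cite{FF}. For non-zero real numbers $x_\alpha$, they consider the quasi-Hamiltonian $\UU(n)$-manifold
\be\label{I1}
\cM_d=\{(A,B,v_1,\dots,v_d)\mid A,B\in\UU(n),\ v_\alpha\in\C^n,\ |v_\alpha|^2<2\pi/|x_\alpha|\}
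\ee
with moment map
\be\label{I2}
\Phi=ABA^{-1}B^{-1}C_1\cdots C_d,\qquad C_\alpha=\exp(\ri x_\alpha v_\alpha v_\alpha^\dagger).
\ee
If $k\gamma\notin2\pi\Z$ for $k=1,\dots,n$, then $\cR_{d,\gamma}:=\Phi^{-1}(e^{\ri\gamma})/\UU(n)$ is a symplectic manifold. On it, $\tr A$ generates the trigonometric case of the spin RS equations of Krichever and Zabrodin \cite{KZ}. For $d=1$ this is the compactified RS system \cite{Ru2,FK,FKl}. For $d\geq2$ the quotient is not compact, and integrability on it was left open in \cite{FF}.

The model of \cite{KZ} is elliptic, and an explicit Poisson structure at the elliptic level was found only recently, by Arutyunov and Hardi \cite{AH}. They deform the equations by `dynamical inhomogeneities', which give each spin component its own pole in the Lax matrix. They also quantize the model, and check commutativity and independence of the full set of Hamiltonians for $n,d\leq3$. With Polvara \cite{AHP}, they recovered the same brackets by reducing an affine Heisenberg double. Closely related complex integrable systems are the elliptic Ruijsenaars chain \cite{ZZ,MZ} and the Sklyanin systems of Hurtubise and Markman \cite{HM}. These works do not provide a real phase space with complete flows. In the spinless case, Feh\'er and G\"orbe \cite{FG} constructed one for a range of couplings, by directly extending the local Lax matrix to $\C\mathbb P^{n-1}$.

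Our construction is as follows. Fix a nome $0<p<1$. We join $1$ to $C_\alpha$ by a Blaschke factor $C_\alpha(w)$, which is a rational function, unitary for real $w$, with $C_\alpha(0)=1$ and $C_\alpha(\infty)=C_\alpha$. We then put
\be\label{I3}
B_0=B^{-1},\qquad B_\alpha=B_{\alpha-1}C_\alpha,\qquad \cB_\alpha(w)=B_{\alpha-1}C_\alpha(w),
\ee
and define
\be\label{I4}
\begin{aligned}
L_\alpha(w)&=\lim_{m\to\infty}B_{\alpha-1}^{-m}\,\cB_\alpha(p^{m-1}w)\cB_\alpha(p^{m-2}w)\cdots\cB_\alpha(p^{-m}w)\,B_\alpha^{-m},\\
\cL(w)&=L_1(w)\cdots L_d(w)A.
\end{aligned}
\ee
Unitarity makes the limit exist at every point of the phase space. The moment map constraint $\Phi=e^{\ri\gamma}$ turns into
\be\label{I5}
\cL(pw)=e^{-\ri\gamma}B^{-1}\cL(w)B,
\ee
which says that $\cL$ is a Lax matrix on the elliptic curve $\C^\times/p^\Z$. We prove that its spectral invariants are in involution for the reduced bracket of \cite{FF}. Together with the functions $|v_\alpha|^2$ they form a Liouville integrable system, which extends real-analytically to a smooth compactification of $\cR_{d,\gamma}$.

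Several ingredients come from earlier work. The matrix $L_\alpha$ is Birkhoff's connection matrix \cite{Bi,Sa} of the difference equation $Y(pw)=\cB_\alpha(w)Y(w)$. That connection matrices turn trigonometric structures into elliptic ones was discovered, for quantum $R$-matrices, by Frenkel and Reshetikhin \cite{FR}. Boalch \cite{Bo} used monodromy maps of differential equations to identify Poisson manifolds, and the Poisson geometry of their $q$-difference analogues is a question raised in \cite{LTX}. Our contour integral for the symplectic form is in the spirit of Krichever's formula \cite{Kr}. The proof that the level sets are isotropic adapts the triangularization argument used by Ginzburg \cite{Gi} for the global nilpotent cone.

\subsubsection*{Layout}

Section \ref{S:Back} fixes conventions and introduces the master phase spaces, for an arbitrary compact connected Lie group. In Section \ref{S:Lax} we construct the Lax matrix and express the quasi-Hamiltonian $2$-form through it. Section \ref{S:Int} contains the proof of integrability. In Section \ref{S:RS} we identify the $\UU(n)$ systems with real forms of the elliptic spin RS model and describe them globally. Open problems are listed in Section \ref{S:End}. Two local lemmas are proved in Appendix \ref{S:App}.

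\medskip

The main results are the following. First, the compactified quotient $\overline\cR_{d,\gamma}$ carries an elliptic Liouville integrable system for all $n$, $d$ and $p$ (Theorem \ref{Thm:FF}), and this system is a real form of the elliptic spin RS model (Theorem \ref{Thm:RS}). Second, integrability holds on every stratum of the analogous quotients for all compact connected groups (Theorem \ref{Thm:Main}). Third, the quasi-Hamiltonian quotients parametrize all elliptic Lax matrices that obey a natural unitarity condition, which lets us determine the range of the Hamiltonians (Theorem \ref{Thm:Glob}).

\section{Quasi-Hamiltonian geometry and the master phase spaces}\label{S:Back}

Let $K$ be a compact connected Lie group. We realize it as a subgroup of $\UU(n)$ having a diagonal maximal torus, and use the inner product $-\tr(\xi\eta)$ on its Lie algebra. Its complexification is $G\subset\operatorname{GL}(n,\C)$, with Lie algebra $\g$. Sign conventions are those of \cite{FF}. Forms and brackets are extended complex-linearly.

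We need two standard facts about a quasi-Hamiltonian $K$-manifold $(M,\omega,\Phi)$. First \cite{AMM}, every smooth invariant function $H$ determines a unique vector field $X_H$ with
\be\label{XH}
\iota_{X_H}\omega=-dH,\qquad d\Phi(X_H)=0,
\ee
and $\{F,H\}=dF(X_H)$ is a Poisson bracket on the invariant functions. Second \cite{AMM,SL}, if $\zeta\in K$ is central, then the orbit types divide $\Phi^{-1}(\zeta)/K$ into connected symplectic manifolds, called strata. Their symplectic forms pull back to restrictions of $\omega$, and $X_H$ projects to the Hamiltonian vector field of $H$ on each of them.

\subsection{The $2$-form of a word}

A \emph{word} is a finite sequence $W=(g_1,\dots,g_r)$ of smooth maps, its \emph{letters}, from a manifold to $\operatorname{GL}(n,\C)$. Following a notation used for character varieties, see e.g.\ \cite{Me}, we set
\be\label{word}
(W)=(g_1|\cdots|g_r):=\frac12\sum_{j=1}^r\tr(\rho_{j-1}\wedge\rho_j),\qquad
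\rho_j=dh_j\,h_j^{-1},\quad h_j=g_1\cdots g_j .
\ee
Here $\rho_0=0$. In particular, $(g|h)=\frac12\tr(g^{-1}dg\wedge dh\,h^{-1})$. We shall use two rules throughout.
\begin{itemize}
\item[(W1)] Replacing a consecutive subword $W'$ by a word $W''$ having the same product changes the $2$-form by $(W'')-(W')$.
\item[(W2)] $(g|h)=0$ if one of $g$, $h$, $gh$ is constant. Constant factors that commute with all letters can be dropped.
\end{itemize}
The second rule is immediate. For the first, let $W'=(g_i,\dots,g_l)$ and write $\rho_j=\rho_{i-1}+h_{i-1}\rho'_jh_{i-1}^{-1}$. The terms with $i\leq j\leq l$ in \eqref{word} then add up to $\frac12\tr(\rho_{i-1}\wedge\rho_l)+(W')$. The rules imply that $W^{-1}:=(g_r^{-1},\dots,g_1^{-1})$ satisfies $(W^{-1})=-(W)$.

These rules, and the next lemma, involve only the values and first derivatives of the letters at a point. They may therefore be applied on any subspace of a tangent space along which their hypotheses hold to first order.

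\begin{lemma}\label{Lm:contr}
Suppose that $g_1\cdots g_r$ is a constant central element of $G$, the letters being $G$-valued. Let $X$ be a complex tangent vector such that $X(g_j)=\xi_{j-1}g_j-g_j\xi_j$, where $\xi_j\in\g$ and $\xi_r=\xi_0$. Then
\be\label{contr}
\iota_X(g_1|\cdots|g_r)=-\sum_{j=1}^r\nu_j,\qquad
\nu_j:=\frac12\tr\bigl(\xi_{j-1}\,dg_j\,g_j^{-1}+\xi_j\,g_j^{-1}dg_j\bigr).
\ee
\end{lemma}
\begin{proof}
Since $\rho_0=\rho_r=0$, the contraction equals $\frac12\sum_j\tr\bigl(\rho_j(X)(\rho_{j+1}-\rho_{j-1})\bigr)$ with indices modulo $r$. Substitute
\[
\rho_j(X)=\xi_0-h_j\xi_jh_j^{-1},\qquad
\rho_{j+1}-\rho_{j-1}=h_j\bigl(g_j^{-1}dg_j+dg_{j+1}g_{j+1}^{-1}\bigr)h_j^{-1}.
\]
The contribution of the first term $\xi_0$ telescopes to zero, and the rest is \eqref{contr}.
\end{proof}

Note that $\nu_j$ changes sign if $g_j$ is inverted and $\xi_{j-1},\xi_j$ are exchanged.

\subsection{Punctures of minuscule type}\label{ss:N}

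The internally fused double $\D(K)$ has the $2$-form $(A|B|A^{-1}|B^{-1})$. The conjugacy class $\{ktk^{-1}\}$ of a fixed $t\in K$ has the $2$-form $(k|t|k^{-1})$. Fusion adds the term $(\Phi_1|\Phi_2)$ to the sum of the $2$-forms. These are the formulas of \cite{AMM}, in the conventions of \cite[\S2]{FF}.

A cocharacter $\lambda:\C^\times\to G$ of the diagonal torus is \emph{minuscule} if
\be\label{grad}
\g=\g_{-1}\oplus\g_0\oplus\g_1,\qquad \lambda(s)\xi\lambda(s)^{-1}=s^j\xi\quad\text{for }\xi\in\g_j.
\ee
For $K=\UU(n)$, the examples of interest are $\lambda(s)=\diag(s1_\ell,1_{n-\ell})$, which we say have \emph{rank} $\ell$.

Fix minuscule cocharacters $\lambda_1,\dots,\lambda_d$ and real numbers $\theta_\alpha\notin\pi\Z$. Let $\cO_\alpha$ be the quotient of $K$ by the centralizer of $\lambda_\alpha$. The map $k_\alpha\mapsto C_\alpha:=k_\alpha\lambda_\alpha(e^{2\ri\theta_\alpha})k_\alpha^{-1}$ makes $\cO_\alpha$ a covering of a conjugacy class, and hence a quasi-Hamiltonian manifold. For $\UU(n)$ the covering is a bijection. Our first master phase space is
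\be\label{N}
\cN:=\D(K)\circledast\cO_1\circledast\cdots\circledast\cO_d,\qquad \Phi=ABA^{-1}B^{-1}C_1\cdots C_d .
\ee
We compute with its $2$-form after pulling it back to $K^{d+2}=\{(A,B,k_1,\dots,k_d)\}$, where
\be\label{omega}
\omega=\bigl(A|B|A^{-1}|B^{-1}|k_1|\lambda_1(e^{2\ri\theta_1})|k_1^{-1}|\cdots|k_d|\lambda_d(e^{2\ri\theta_d})|k_d^{-1}\bigr).
\ee
For central $\zeta\in K$, the quotient $\cN^\red:=\Phi^{-1}(\zeta)/K$ is, up to the coverings just mentioned, a moduli space of flat $K$-connections on the torus with $d$ punctures. It may be singular.

\subsection{Compactification of the extended double of $\UU(n)$}\label{ss:M}

The space \eqref{I1} is the fusion product of $\D(\UU(n))$ with the balls $\disk(x_\alpha)$. Write a non-zero $v\in\disk(x)$ as $v=|v|ke_1$ with $k\in\UU(n)$, and put
\be\label{theta}
\theta=\tfrac12x|v|^2,\qquad t=\diag(e^{2\ri\theta},1,\dots,1).
\ee
The moment map of the ball is $ktk^{-1}$, and its $2$-form \cite[\S2.3.3]{FF} is $(k|t|k^{-1})$. Indeed, both forms are invariant, and at $k=1$ both equal
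\[
\ri x\,dv_1\wedge d\bar v_1+\ri\,\frac{\sin2\theta}{|v|^2}\sum_{j>1}dv_j\wedge d\bar v_j .
\]
It also follows that $X_{2\theta}$ generates the phase rotation $v\mapsto e^{\ri s}v$.

The map $v\mapsto v'=(2\pi/|x|-|v|^2)^{1/2}\,v/|v|$ from $\disk(x)\setminus\{0\}$ to $\disk(-x)\setminus\{0\}$ preserves $k$ and $t$. Gluing along it gives a quasi-Hamiltonian sphere $S^{2n}$, the spinning sphere of \cite{HJS}. On the second ball, $\theta$ continues as $\pi\operatorname{sgn}(x)-\frac12x|v'|^2$. Let $\overline\cM_d$ be obtained from $\cM_d$ by completing every ball to such a sphere. We denote by $\overline\cR_{d,\gamma}$ its reduction at $\Phi=e^{\ri\gamma}$, always assuming that $k\gamma\notin2\pi\Z$ for $k=1,\dots,n$.

\begin{proposition}\label{Pr:comp}
The space $\overline\cR_{d,\gamma}$ is a closed real-analytic symplectic manifold of dimension $2nd$. The subset on which $\theta_\alpha\notin\pi\Z$ for all $\alpha$ is dense, and it is contained in $\cR_{d,\gamma}$.
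\end{proposition}
\begin{proof}
Suppose that $g\neq1$ fixes a point of $\Phi^{-1}(e^{\ri\gamma})$, and let $E$ be an eigenspace of $g$ with eigenvalue different from $1$. Then $E$ is preserved by $A$ and $B$ and is orthogonal to each $v_\alpha$ (or $v'_\alpha$). The determinant of $\Phi|_E$ gives $e^{\ri\gamma\dim E}=1$, which is excluded. Thus the action is free, and the first claim follows. The locus $\theta_\alpha\in\pi\Z$ consists of copies of the analogous quotient with $d-1$ spheres, so it is empty or has codimension $2n$.
\end{proof}

A joint level set of the $\theta_\alpha$ in $\overline\cM_d$, with values outside $\pi\Z$, is the image of $\UU(n)^{d+2}$ under the submersion $v_\alpha=|v_\alpha|k_\alpha e_1$. The $2$-form pulls back to \eqref{omega}, with every $\lambda_\alpha$ of rank one.

\section{Elliptic Lax matrix on the master phase space}\label{S:Lax}

Fix $0<p<1$ and real numbers $r_\alpha$ with $p^{1/2}<|r_\alpha|<p^{-1/2}$. Consider the annulus
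\[
\bA=\{w\in\C\mid p^{1/2}\leq|w|\leq p^{-1/2}\},
\]
and write $\langle F\rangle$ for the mean value of $F(w)$ over the circle $|w|=p^{-1/2}$. If $F$ is meromorphic on $\bA$ with no pole on the boundary, then
\be\label{res}
\langle F(w)-F(pw)\rangle=\sum_{\bA}\Res F(w)\frac{dw}{w}.
\ee
We call a matrix function \emph{regular} where it is holomorphic and invertible. In the $2$-form of a word, $w$ is a parameter that is not differentiated.

\subsection{Connection matrices}

On $\cN$ we set
\be\label{Cw}
w_\alpha=r_\alpha e^{\ri\theta_\alpha},\quad
b_\alpha(w)=\frac{1-w/\bar w_\alpha}{1-w/w_\alpha},\quad
t_\alpha(w)=\lambda_\alpha(b_\alpha(w)),\quad
C_\alpha(w)=k_\alpha t_\alpha(w)k_\alpha^{-1}.
\ee
Then $C_\alpha(0)=1$, $C_\alpha(\infty)=C_\alpha$, and $C_\alpha(w)\in K$ for real $w$. Using the notation \eqref{I3}, define
\be\label{UV}
U_\alpha(w)=\overleftarrow{\prod_{m\geq0}}B_{\alpha-1}^{-m}C_\alpha(p^mw)B_{\alpha-1}^m,\qquad
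V_\alpha(w)=\overrightarrow{\prod_{m\geq1}}B_\alpha^{m}C_\alpha^{-1}C_\alpha(p^{-m}w)B_\alpha^{-m}.
\ee
The arrows point towards increasing $m$. Since the $B_\alpha$ are unitary, the $m$-th factors are $1+O(p^m)$, and the products converge locally uniformly away from the singularities of their factors. They still converge on a small complex neighbourhood of the phase space, so they depend real-analytically on the point.

The function $U_\alpha$ is regular for $|w|<|r_\alpha|$, with $U_\alpha(0)=1$. The function $V_\alpha$ is regular for $|w|>p|r_\alpha|$, with $V_\alpha(\infty)=1$. They satisfy
\be\label{UVeq}
U_\alpha(w)=B_{\alpha-1}^{-1}U_\alpha(pw)\cB_\alpha(w),\qquad
V_\alpha(pw)=\cB_\alpha(w)V_\alpha(w)B_\alpha^{-1}.
\ee
The matrices announced in \eqref{I4} are $L_\alpha=U_\alpha V_\alpha$ and $\cL=L_1\cdots L_dA$. They are $G$-valued and meromorphic on $\C^\times$, take values in $K$ on $\R^\times$, and transform by conjugation under $K$. The matrix $L_\alpha$ is regular away from $p^\Z w_\alpha$ and $p^\Z\bar w_\alpha$. By \eqref{UVeq},
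\be\label{Leq}
L_\alpha(pw)=B_{\alpha-1}L_\alpha(w)B_\alpha^{-1}.
\ee
Since $\Phi=AB_0^{-1}A^{-1}B_d$, on the constraint set $\Phi^{-1}(\zeta)$ we have
\be\label{qp}
B_dA=\zeta AB_0,\qquad \cL(pw)=\zeta^{-1}B_0\cL(w)B_0^{-1}.
\ee

The following two rigidity statements will be used repeatedly.

\begin{lemma}\label{Lm:const}
Let $Z$ be a holomorphic matrix function on $\C^\times$, and let $g,g'$ be unitary. If $Z(pw)-gZ(w)g'$ is independent of $w$, then $Z$ is constant.
\end{lemma}
\begin{proof}
For $m\neq0$ the Laurent coefficients satisfy $p^m\|Z_m\|=\|Z_m\|$.
\end{proof}

\begin{lemma}\label{Lm:inj}
Regard $L_\alpha$ as a function of $(B_{\alpha-1},k_\alpha)$. Let $X$ be a complex tangent vector with $X(B_{\alpha-1})=0$ and $X(k_\alpha)=k_\alpha\eta$. If $L_\alpha^{-1}X(L_\alpha)$ is holomorphic at $w_\alpha$ and $\bar w_\alpha$, then $\eta\in\g_0$ for the grading defined by $\lambda_\alpha$.
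\end{lemma}
\begin{proof}
By \eqref{Leq}, $Z:=L_\alpha^{-1}X(L_\alpha)$ satisfies $Z(pw)=B_\alpha Z(w)B_\alpha^{-1}-X(B_\alpha)B_\alpha^{-1}$. Hence it is holomorphic on $\C^\times$, and constant by Lemma \ref{Lm:const}. In the identity
\[
U_\alpha^{-1}X(U_\alpha)=V_\alpha ZV_\alpha^{-1}-X(V_\alpha)V_\alpha^{-1},
\]
the left side is holomorphic for $|w|<|r_\alpha|$ and vanishes at $0$. The right side is holomorphic for $|w|>p|r_\alpha|$, including $\infty$. Liouville's theorem gives $X(U_\alpha)=0$. Then \eqref{UVeq} yields $X(C_\alpha(w))=0$, that is, $[\eta,t_\alpha(w)]=0$ for all $w$.
\end{proof}

\subsection{The $2$-form in terms of the Lax matrix}

By \eqref{UVeq}, we can factorize
\be\label{atc}
L_\alpha=a_\alpha t_\alpha c_\alpha,\qquad
a_\alpha(w):=B_{\alpha-1}^{-1}U_\alpha(pw)B_{\alpha-1}k_\alpha,\qquad
c_\alpha(w):=k_\alpha^{-1}V_\alpha(w).
\ee
Here $a_\alpha$ is regular for $|w|<|r_\alpha|/p$ and $c_\alpha$ for $|w|>p|r_\alpha|$, so both are regular on $\bA$. The singular factor $t_\alpha$ does not depend on the point of the phase space. Thus $\cL(w)$ is the product of the word
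\be\label{W}
W(w):=(a_1,t_1,c_1,\dots,a_d,t_d,c_d,A).
\ee

\begin{proposition}\label{Pr:form}
At every point of $\Phi^{-1}(\zeta)$, the following identity holds on $\ker d\Phi$:
\be\label{form}
\omega=\langle\Theta\rangle,\qquad \Theta(w):=(B_0|W(w)|B_0^{-1})-(W(pw)).
\ee
\end{proposition}
\begin{proof}
Insert $B_\alpha^{-1}|B_\alpha$ after each $c_\alpha$ in the first term of $\Theta$. By (W1), \eqref{Leq} and \eqref{qp},
\be\label{sumTh}
\Theta=(B_d|A|B_0^{-1})+\sum_{\alpha=1}^d\Theta_\alpha,\qquad
\Theta_\alpha:=(B_{\alpha-1}|a_\alpha|t_\alpha|c_\alpha|B_\alpha^{-1})-(\hat a_\alpha|\hat t_\alpha|\hat c_\alpha),
\ee
where a hat means evaluation at $pw$. In the same way, \eqref{omega} becomes
\[
\omega=(A|B_0^{-1}|A^{-1}|B_d)+\sum_{\alpha=1}^d\sigma_\alpha,\qquad
\sigma_\alpha:=(B_{\alpha-1}|k_\alpha|t_\alpha(\infty)|k_\alpha^{-1}).
\]
The constraint gives $(A|B_0^{-1}|A^{-1}|B_d)=(B_d|A|B_0^{-1}|A^{-1})=(B_d|A|B_0^{-1})$. It remains to prove that $\langle\Theta_\alpha\rangle=\sigma_\alpha$.

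We drop the index and write $B_-=B_{\alpha-1}$, $B_+=B_\alpha$, $\tilde B=k^{-1}B_-k$. Equations \eqref{UVeq} and \eqref{atc} give
\[
B_-a=\hat a\,\hat t\,\tilde B,\qquad \tilde B\,t\,c\,B_+^{-1}=\hat c .
\]
Making these two substitutions in turn, we obtain
\be\label{split}
\Theta_\alpha=\bigl[(B_-|a)-(\hat a|\hat t|\tilde B)\bigr]+(\tilde B|t|c|B_+^{-1}).
\ee
The square bracket is holomorphic for $|w|<|r|/p$. Its mean is therefore its value at $0$, namely $(B_-|k)-(k|\tilde B)$. The last term is holomorphic for $|w|>|r|$, including $\infty$, so its mean is
\[
(\tilde B|t(\infty)|k^{-1}|B_+^{-1})=(k|\tilde B|t(\infty)|k^{-1}|B_+^{-1})=(k|\tilde B|t(\infty)|k^{-1}).
\]
Here we used $k\tilde Bt(\infty)k^{-1}=B_+$. Since $k\tilde B=B_-k$, the two means add up to $\sigma_\alpha$ by (W1).
\end{proof}

\section{Liouville integrability after reduction}\label{S:Int}

Let $f\in\C[G]^G$ be a class function, and let $u$ be an interior point of $\bA$ different from all $w_\alpha$ and $\bar w_\alpha$. The Hamiltonians that we study are the invariant functions
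\be\label{H}
H_{f,u}:=f(\cL(u)).
\ee
This family is closed under complex conjugation. Indeed, $\cL(\bar u)^\dagger=\cL(u)^{-1}$, so $\overline{H_{f,u}}=H_{f^*,\bar u}$ with $f^*(g)=\overline{f((g^\dagger)^{-1})}$.

\begin{theorem}\label{Thm:Main}
On every stratum of $\cN^\red$, the real and imaginary parts of the functions \eqref{H} form a Liouville integrable system. That is, they Poisson commute, their flows are complete, and on a dense open subset their differentials span a space whose dimension is half that of the stratum.
\end{theorem}

No genericity condition is imposed on $p$, $\zeta$, $\theta_\alpha$ or $r_\alpha$. The theorem will follow from Propositions \ref{Pr:Lax} and \ref{Pr:iso}.

\subsection{The Hamiltonian vector fields}

Define $\nabla f(g)\in\g$ by $df=\tr(\nabla f(g)\,dg\,g^{-1})$. It commutes with $g$. With $N:=\nabla f(\cL(u))$, put
\be\label{M}
M(w):=\sum_{m\geq0}\frac{p^mw}{p^mw-u}\,B^mNB^{-m}+\sum_{m<0}\frac{u}{p^mw-u}\,B^mNB^{-m}.
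\ee
The series converges geometrically. Its only poles in $\C^\times$ are simple ones on $p^\Z u$, and
\be\label{Meq}
\Res_{w=u}M(w)\frac{dw}w=N,\qquad M(pw)=B_0\bigl(M(w)-N\bigr)B_0^{-1}.
\ee

\begin{proposition}\label{Pr:Lax}
Let $H=H_{f,u}$. At every point of $\Phi^{-1}(\zeta)\subset K^{d+2}$ there is a complex tangent vector $X\in\ker d\Phi$ such that $\iota_X\omega=-dH$ on $\ker d\Phi$ and
\be\label{Lax}
X(B)=NB,\qquad X(\cL(w))=[M(w),\cL(w)].
\ee
Moreover, $\{F,H\}=dF(X)$ for every invariant function $F$ on $\cN$.
\end{proposition}
\begin{proof}
\emph{Step 1: the components $X(k_\alpha)$.} Put $X(B)=NB$ and $M_0=M$. By \eqref{Meq}, the relation
\be\label{XB}
X(B_\alpha)=M_\alpha(pw)B_\alpha-B_\alpha M_\alpha(w)
\ee
holds for $\alpha=0$. Suppose that $X(k_1),\dots,X(k_{\alpha-1})$ have been chosen, and that $M_{\alpha-1}$ satisfies \eqref{XB} and has only simple poles, all on $p^\Z u$. Take $X(k_\alpha)=k_\alpha\eta$ with $\eta\in\g_1\oplus\g_{-1}$, for the grading of $\lambda_\alpha$. Define $\g$-valued functions $\epsilon,\epsilon',M_\alpha$ of $w$ by
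\be\label{vert}
X(a_\alpha)=M_{\alpha-1}a_\alpha-a_\alpha\epsilon,\qquad
0=\epsilon t_\alpha-t_\alpha\epsilon',\qquad
X(c_\alpha)=\epsilon'c_\alpha-c_\alpha M_\alpha .
\ee
Then $X(L_\alpha)=M_{\alpha-1}L_\alpha-L_\alpha M_\alpha$, and differentiating \eqref{Leq} gives \eqref{XB} for $\alpha$.

The function $\epsilon$ is holomorphic on $\bA\setminus\{u\}$. By \eqref{grad}, $\epsilon'=b_\alpha\epsilon_{-1}+\epsilon_0+b_\alpha^{-1}\epsilon_1$. Hence $\epsilon'$ and $M_\alpha$ are holomorphic on $\bA\setminus\{u\}$ if and only if
\be\label{lin}
\epsilon_1(\bar w_\alpha)=0,\qquad \epsilon_{-1}(w_\alpha)=0 .
\ee
This is an inhomogeneous linear system for $\eta$, with as many equations as unknowns. Its homogeneous part is obtained by setting $X(B_{\alpha-1})=0$ and $M_{\alpha-1}=0$, in which case $M_\alpha=-L_\alpha^{-1}X(L_\alpha)$. By Lemma \ref{Lm:inj}, the homogeneous system has only the zero solution. Thus \eqref{lin} can be solved. By \eqref{XB}, the resulting $M_\alpha$ has only simple poles, all on $p^\Z u$, and the induction continues.

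\emph{Step 2: the component $X(A)$.} The residue of $M_d\,dw/w$ at $u$ is
\[
(L_1\cdots L_d)(u)^{-1}\,N\,(L_1\cdots L_d)(u)=ANA^{-1},
\]
because $N$ commutes with $\cL(u)$. Therefore $Z:=M_dA-AM_0$ is holomorphic on $\C^\times$. By \eqref{XB} and \eqref{qp}, the difference $Z(pw)-\zeta^{-1}B_dZ(w)B_0^{-1}$ is independent of $w$. So $Z$ is constant by Lemma \ref{Lm:const}, and we may set $X(A)=Z$. This gives \eqref{Lax}. Using $Z(w)=Z(pw)$ and \eqref{XB}, we also get $X(\Phi)=[M_d(w),\Phi]=0$.

\emph{Step 3: contraction.} The form $\Theta(w)$ belongs to the word $(B_0,W(w),B_0^{-1},W(pw)^{-1})$, whose product is $\zeta$. By \eqref{XB}, \eqref{vert} and the definition of $X(A)$, Lemma \ref{Lm:contr} applies to this word. The contributions of $B_0$ and $B_0^{-1}$ cancel, so
\[
\iota_X\Theta(w)=-\Xi(w)+\Xi(pw),
\]
where $\Xi=\sum_j\nu_j$ is summed over the letters $g_j$ of $W$. If $h_j$ are the partial products of $W$, the elements $\xi_j$ that enter $\Xi$ are $\xi_j=h_j^{-1}Mh_j-h_j^{-1}X(h_j)$. By Step 1 they are holomorphic on $\bA\setminus\{u\}$, and $\xi_j\,dw/w$ has the residue $h_j^{-1}Nh_j$ at its simple pole $u$. The letters $t_\alpha$ do not contribute to $\Xi$, and the other letters are regular on $\bA$. By \eqref{res} and Proposition \ref{Pr:form}, on $\ker d\Phi$ we obtain
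\[
\iota_X\omega=-\sum_j\tr\bigl(N\,h_{j-1}\,dg_j\,g_j^{-1}h_{j-1}^{-1}\bigr)\Big|_{w=u}
=-\tr\bigl(N\,d\cL(u)\,\cL(u)^{-1}\bigr)=-dH .
\]
Finally, a lift of $X_F$ to $K^{d+2}$ lies in $\ker d\Phi$. Hence $\{F,H\}=-dH(X_F)=\omega(X,X_F)=dF(X)$.
\end{proof}

\subsection{Isotropy of the level sets}

\begin{proposition}\label{Pr:iso}
Let $Y\to\Phi^{-1}(\zeta)$ be a smooth map from a manifold, along which all the functions \eqref{H} are constant. Then $\omega$ pulls back to zero on $Y$.
\end{proposition}
\begin{proof}
The claim is local, so we may lift the map to $K^{d+2}$. Split $\C^n$ into irreducible $K$-modules, each with a basis of weight vectors. The form $\Theta$ is a sum over these blocks, and we treat one block at a time. We may thus assume that $\zeta$ is a scalar.

The characteristic polynomial of $\cL(w)$ does not depend on the point of $Y$. Its square-free part annihilates $\cL(w)$ for real $w$, by unitarity, and hence for all $w$. Let $\Sigma\subset\bA$ be the finite set formed by the points $w_\alpha,\bar w_\alpha$ and the zeros of the discriminant of this square-free part. Away from $\Sigma$ the spectral projectors are holomorphic in $w$ and smooth on $Y$. Locally we can therefore write $\cL=\Psi\Lambda\Psi^{-1}$, with $\Psi$ regular and with $\Lambda$ diagonal and constant on $Y$.

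Put $\kappa(w):=(\Psi|\Lambda|\Psi^{-1})$. Any other choice has the form $(\Psi g,\Lambda')$ with $g\Lambda'g^{-1}=\Lambda$. Then $(g|\Lambda'|g^{-1})=0$ by (W2), and so $\kappa$ does not depend on the choice. Consequently,
\[
\Delta(w):=(W(w))-\kappa(w)=(W|\Psi|\Lambda^{-1}|\Psi^{-1})
\]
is a single-valued holomorphic function on $\bA\setminus\Sigma$, with values in the $2$-forms on $Y$.

By \eqref{qp}, $\cL(pw)$ is diagonalized by $B_0\Psi(w)$, so $\kappa(pw)=(B_0|\Psi|\Lambda|\Psi^{-1}|B_0^{-1})$. Rule (W1) gives $(B_0|W(w)|B_0^{-1})=\kappa(pw)+\Delta(w)$, that is,
\be\label{cob}
\Theta(w)=\Delta(w)-\Delta(pw).
\ee
In view of \eqref{res} and \eqref{form}, it suffices to show that the singularities of $\Delta$ are removable.

Near $w_*\in\Sigma$, put $w=w_*+s^e$, with $e$ chosen so that the eigenvalues are meromorphic in $s$. On a small open subset of $Y$ we can take suitable columns of the spectral projectors as the columns of $\Psi$. By Lemma \ref{Lm:Smith}, on a smaller non-empty open set we have $\Psi=g\,\delta\,g'$, where $g,g'$ are regular at $s=0$ and $\delta$ is a diagonal matrix of fixed powers of $s$. Replacing $\Psi$ by the word $(g,\delta,g')$, and $\Psi^{-1}$ by the inverse word, leaves $\Delta$ unchanged.

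Now $\Delta$ belongs to a word with product $1$ whose letters are either regular at $s=0$, or diagonal and constant on $Y$. By Lemma \ref{Lm:word} it is bounded near $w_*$. Thus the negative Laurent coefficients of $\Delta$ at $w_*$ vanish on a dense subset of $Y$, and by continuity everywhere.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:Main}]
Proposition \ref{Pr:Lax} gives $\{H_{f',u'},H_{f,u}\}=0$ on $\Phi^{-1}(\zeta)$. Since the family is closed under conjugation, the real and imaginary parts commute as well. Their flows are complete because $\cN$ is compact.

Take any non-empty open subset of a stratum of dimension $2m$. Let $r$ be the largest dimension spanned there by the differentials of the Hamiltonians. Involutivity gives $r\leq m$. Near a point where $r$ is attained, all the Hamiltonians are functions of $r$ independent ones, whose level sets have dimension $2m-r$. These level sets lift locally to $\Phi^{-1}(\zeta)$, so they are isotropic by Proposition \ref{Pr:iso}. Hence $2m-r\leq m$, and $r=m$.
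\end{proof}

\begin{remark}
Involutivity and isotropy are preserved under pull-back along a finite covering of $K$. Starting from adjoint groups, we thus obtain integrable systems for the simply connected groups of types $A$, $B$, $C$, $D$, $E_6$ and $E_7$. The boundary holonomies are then conjugate to exponentials of real multiples of minuscule coweights.
\end{remark}

\subsection{The system on the compactified extended double}

On $\overline\cM_d$ we keep the $r_\alpha$ fixed and let the $\theta_\alpha$ be the functions \eqref{theta}. Formula \eqref{Cw} becomes
\be\label{Cv}
C_\alpha(w)=1+\frac{\ri x_\alpha w}{we^{-\ri\theta_\alpha}-r_\alpha}\,\frac{\sin\theta_\alpha}{\theta_\alpha}\,v_\alpha v_\alpha^\dagger .
\ee
On the second ball it has the same form, with $x_\alpha,r_\alpha,v_\alpha,\theta_\alpha$ replaced by $-x_\alpha,-r_\alpha,v'_\alpha,-\frac12x_\alpha|v'_\alpha|^2$. Therefore $\cL(u)$ is real-analytic on the whole of $\overline\cM_d$ whenever $|u|\notin p^\Z|r_\alpha|$ for all $\alpha$.

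\begin{theorem}\label{Thm:FF}
For all $n,d\geq1$ and $0<p<1$, the functions
\be\label{HFF}
\theta_1,\dots,\theta_d,\quad \Re\tr\cL(u)^k,\quad \Im\tr\cL(u)^k\qquad(1\leq k\leq n,\ \ |u|\notin p^\Z|r_\alpha|\ \ \forall\alpha)
\ee
define a real-analytic Liouville integrable system on the closed symplectic manifold $\overline\cR_{d,\gamma}$. Its flows preserve $\cR_{d,\gamma}$, where they are the same for all members of the Poisson pencil of \cite[\S3.2]{FF}. As $p\to0$, the function $\tr\cL(p^{1/2})^k$ tends uniformly to the Hamiltonian $\tr A^k$ of \cite{FF}.
\end{theorem}
\begin{proof}
By \eqref{qp} and continuity, it is enough to consider $u$ in the interior of $\bA$. The functions \eqref{HFF} are invariant under the phase rotations of the $v_\alpha$. Hence they commute with the $\theta_\alpha$, and their vector fields are tangent to the joint level sets of the $\theta_\alpha$. In particular, their flows preserve $\cR_{d,\gamma}$.

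By Proposition \ref{Pr:comp}, we may work where all $\theta_\alpha\notin\pi\Z$. On such a level set the $2$-form pulls back to \eqref{omega}, and the above vector fields lift to vectors in $\ker d\Phi$ on $\UU(n)^{d+2}$. So the last line of the proof of Proposition \ref{Pr:Lax} applies to every invariant $F$ that is also invariant under the phase rotations. This proves involutivity.

The functions \eqref{HFF} determine the $\theta_\alpha$ and the characteristic polynomial of $\cL(w)$. Their level sets are thus isotropic by Proposition \ref{Pr:iso}, and we conclude as for Theorem \ref{Thm:Main}.

The members of the pencil differ by wedge products of generators of phase rotations, and these annihilate the differentials of \eqref{HFF}. Finally, at $w=p^{1/2}$ the factors of $U_\alpha$ and $V_\alpha$ in \eqref{UV} are $1+O(p^{m+1/2})$ and $1+O(p^{m-1/2})$, uniformly on $\overline\cM_d$. Hence $\cL(p^{1/2})\to A$.
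\end{proof}

\section{Compact real form of the elliptic spin RS system}\label{S:RS}

In this section $K=\UU(n)$, $\zeta=e^{\ri\gamma}$ with $n\gamma\notin2\pi\Z$, and $\lambda_\alpha$ has rank $\ell_\alpha$. We assume that the $w_\alpha$ are distinct. Write $w=e^{\ri z}$, $w_\alpha=e^{\ri z_\alpha}$ and $p=e^{\ri\tau}$ with $\tau\in\ri\R$, and introduce
\be\label{ell}
\vartheta(z)=2\sin\frac z2\prod_{m\geq1}\frac{(1-p^me^{\ri z})(1-p^me^{-\ri z})}{(1-p^m)^2},\qquad
\phi(z,q)=\frac{\vartheta(z+q)}{\vartheta(z)\vartheta(q)}.
\ee
The Kronecker function $\phi$ is $2\pi$-periodic, satisfies $\phi(z+\tau,q)=e^{-\ri q}\phi(z,q)$, and has residue $1$ at $z=0$. At vanishing arguments we use its regular part, so that $\phi(z,0)=\phi(0,z):=\vartheta'(z)/\vartheta(z)$ and $\phi(0,0):=0$.

The constraint forces $2\sum_\alpha\ell_\alpha\theta_\alpha\equiv n\gamma$ modulo $2\pi$, which we assume. Let us take all $k_\alpha=1$ and let $B_0$ be a cyclic permutation matrix. Then $B_\alpha$ has the characteristic polynomial
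\be\label{example}
\mu^n-\exp\Bigl(2\ri\sum_{\beta\leq\alpha}\ell_\beta\theta_\beta\Bigr),
\ee
so $B_d$ is conjugate to $e^{\ri\gamma}B_0$ and the constraint can be solved for $A$.

This point lies in the open subsets of $\cN^\red$ used in \S\ref{ss:eom} and \S\ref{ss:Darb}. These subsets are in fact dense. Indeed, $\cN^\red$ is connected by \cite[\S7]{AMM}, applied to $\operatorname{SU}(n)$. It therefore has a connected dense stratum \cite[\S5]{SL}, on which the subsets are defined by the non-vanishing of real-analytic functions.

\subsection{Equations of motion}\label{ss:eom}

Consider the points at which $B=\diag(e^{\ri q_1},\dots,e^{\ri q_n})$, with $q_{jk}:=q_j-q_k$ and $q_{jk}+\gamma$ outside $2\pi\Z$ for $j\neq k$. The only poles of $\cL$ in $\bA$ are simple poles at the $w_\alpha$, and $F^\alpha:=\Res_{z=z_\alpha}\cL\,dz$ has rank at most $\ell_\alpha$. A quasi-periodic function with a unimodular multiplier different from $1$ is determined by its principal parts. Hence \eqref{qp} gives
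\be\label{LKZ}
\cL_{jk}=\sum_{\alpha=1}^dF^\alpha_{jk}\,\phi(z-z_\alpha,q_{jk}+\gamma).
\ee
Our main Hamiltonian is
\be\label{cH}
\cH:=\ri\sum_{\alpha=1}^d\tr F^\alpha=(1-e^{-\ri\gamma})\langle\tr\cL\rangle .
\ee
The second expression, which follows from \eqref{res}, defines $\cH$ globally, also on $\overline\cR_{d,\gamma}$. It tends to $(e^{\ri\gamma}-1)\tr A$ as $p\to0$. As in \cite[\S6]{FF}, the evolution generated by $\cH$ is a complex-linear combination of two real ones, namely the commuting flows of $\Re\cH$ and $\Im\cH$.

\begin{theorem}\label{Thm:RS}
Up to simultaneous conjugation of the $F^\alpha$ by diagonal matrices, the evolution generated by $\cH$ is
\be\label{eom}
\dot q_j=\sum_{\alpha}F^\alpha_{jj},\qquad
\dot F^\alpha=[T^\alpha,F^\alpha],\qquad
T^\alpha_{jk}=\sum_\beta \operatorname{V}(z_\alpha-z_\beta,q_{jk})F^\beta_{jk},
\ee
where $\operatorname{V}(z,q):=\phi(z,q)-\phi(z,q+\gamma)$. The same equations hold on $\overline\cR_{d,\gamma}$, with all $\ell_\alpha=1$ and with the constants of motion $z_\alpha=\theta_\alpha-\ri\log r_\alpha$.
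\end{theorem}
\begin{proof}
We have $\cH=\sum_\alpha\Res_{u=w_\alpha}\tr\cL(u)\,du/u$, and $N=\cL(u)$ for $f=\tr$. Integrate the vector of Proposition \ref{Pr:Lax} over small circles around the $w_\alpha$. This gives a vector $X$ that represents $\{-,\cH\}$ and satisfies
\[
X(B)=\ri\sum_\alpha F^\alpha B,\qquad X(\cL)=[M,\cL].
\]
Here $M$ is the sum of the series \eqref{M} for $(u,N)=(w_\alpha,\ri F^\alpha)$, so $M\,dz$ has residue $F^\alpha$ at $z_\alpha$.

Add a complex infinitesimal gauge transformation that makes $X(B)$ diagonal. This shifts $M$ by a constant, preserves \eqref{XB} for $\alpha=0$, and gives the formula for $\dot q_j$. Now \eqref{XB} reads
\[
M_{jk}(z+\tau)=e^{-\ri q_{jk}}M_{jk}(z)-\ri\delta_{jk}\dot q_j .
\]
Hence $M_{jk}=\sum_\beta F^\beta_{jk}\phi(z-z_\beta,q_{jk})$, up to a constant diagonal matrix. The function $M-\cL$ is then holomorphic at $z_\alpha$, with value $T^\alpha$. Taking the residue of $X(\cL)=[M-\cL,\cL]$ at $z_\alpha$ proves \eqref{eom}. The last claim follows as in the proof of Theorem \ref{Thm:FF}.
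\end{proof}

For $\ell_\alpha=1$, write $F^\alpha=\mathbf a^\alpha\mathbf c^\alpha$ as a column times a row. Then \eqref{eom} says that $\dot{\mathbf a}^\alpha=T^\alpha\mathbf a^\alpha$ and $\dot{\mathbf c}^\alpha=-\mathbf c^\alpha T^\alpha$, modulo the rescalings that leave $F^\alpha$ unchanged. These are the elliptic spin RS equations with dynamical inhomogeneities \cite{AH,AHP}, with $\eta=-\gamma$, $\Delta^\alpha=z_\alpha$ and time reversed. The additional terms in those papers only fix the diagonal gauge. The comparison is made in the variables $q_j,F^\alpha$, and we make no claim about the evolution of the scales of the individual spin vectors.

For $d=1$ and $\ell_1=\ell$ there is a single pole. Then \eqref{eom} is the undeformed system of Krichever and Zabrodin \cite{KZ} with $\ell$ spin components, written in the collective spins $F_{jk}$. In particular,
\be
\ddot q_j=\sum_{k\neq j}F_{jk}F_{kj}\bigl(\operatorname{V}(0,q_{jk})-\operatorname{V}(0,q_{kj})\bigr).
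\ee
In this case $\cN^\red$ lies in the invariant locus where the $\ell$ zeros of $\det\cL$ coincide.

\subsection{Darboux coordinates}\label{ss:Darb}

From now on all $\ell_\alpha=1$. Consider the open subset of $\cN^\red$ on which each $B_\alpha$ has simple spectrum $\{e^{-\ri q^\alpha_j}\}$, and $B_{\alpha-1}$ and $B_\alpha$ have no common eigenvalue. Here $k_1e_1$ is not orthogonal to any eigenvector of $B_0$, so the stabilizers are scalar and the subset is smooth. By \eqref{qp} we may take $q^d_j=q^0_j-\gamma$. Define
\be\label{Gamma}
(\Gamma_\alpha)_{jk}:=|\rho^\alpha_{jk}|^{1/2}\,\phi(z-z_\alpha,q^{\alpha-1}_j-q^\alpha_k),\qquad
\rho^\alpha_{jk}:=\frac{\prod_l\vartheta(q^{\alpha-1}_j-q^\alpha_l)\,\prod_l\vartheta(q^{\alpha-1}_l-q^\alpha_k)}
{\prod_{l\neq j}\vartheta(q^{\alpha-1}_j-q^{\alpha-1}_l)\,\prod_{l\neq k}\vartheta(q^\alpha_l-q^\alpha_k)}.
\ee

\begin{proposition}\label{Pr:Darb}
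Locally on this subset there are a gauge and real diagonal matrices $\varphi^\alpha$ such that
\be\label{Darb}
\cL=\Gamma_1e^{\ri\varphi^1}\cdots\Gamma_de^{\ri\varphi^d},\qquad
\omega=\sum_{\alpha=1}^d\sum_{j=1}^ndq^\alpha_j\wedge d\varphi^\alpha_j .
\ee
\end{proposition}
\begin{proof}
Put $Q_\alpha=\diag(e^{-\ri q^\alpha_j})$. Choose a gauge with $B_0=Q_0$, and unitary $g_\alpha$ with $B_\alpha=g_\alpha Q_\alpha g_\alpha^{-1}$, $g_0=1$ and $g_d=A$. Then $\cL$ is the product of the matrices $\tilde L_\alpha=g_{\alpha-1}^{-1}L_\alpha g_\alpha$.

Fix $\alpha$, and set $y=z-z_\alpha$ and $s_{jk}=q^{\alpha-1}_j-q^\alpha_k$. By \eqref{Leq}, and since the residue has rank one, $(\tilde L_\alpha)_{jk}=\xi_j\,\phi(y,s_{jk})\,\eta_k$ for some non-zero numbers $\xi_j,\eta_k$. The Frobenius determinant formula, see \cite{Ru1}, states that
\[
\det\bigl(\phi(y,s_{jk})\bigr)=\frac{\vartheta(y+\sum_js_{jj})}{\vartheta(y)}\,
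\frac{\prod_{j<k}\vartheta(q^{\alpha-1}_j-q^{\alpha-1}_k)\,\vartheta(q^\alpha_k-q^\alpha_j)}{\prod_{j,k}\vartheta(s_{jk})}.
\]
Here $\sum_js_{jj}\equiv2\theta_\alpha$ modulo $2\pi$. Cramer's rule gives
\[
|\xi_j\eta_k|\,|(\tilde L_\alpha^{-1})_{kj}|=|\rho^\alpha_{jk}\,\phi(y+2\theta_\alpha,-s_{jk})|.
\]
For real $w$ we have $\bar y\equiv-y-2\theta_\alpha$, so that $|\phi(y+2\theta_\alpha,-s_{jk})|=|\phi(y,s_{jk})|$. Unitarity now yields $|\xi_j\eta_k|^2=|\rho^\alpha_{jk}|$. Thus $\tilde L_\alpha$ differs from $\Gamma_\alpha$ by diagonal unitary factors on both sides. After a diagonal gauge transformation we obtain the first formula.

The matrices $\Gamma_\alpha$ and $t'_\alpha:=\lambda_\alpha(e^{-\ri\theta_\alpha}b_\alpha)$ are real on the circle $|w|=|r_\alpha|$. Choose a real orthogonal matrix $o_\alpha$ whose first column spans $\ker\Gamma_\alpha(\bar w_\alpha)$. Then $a'_\alpha:=\Gamma_\alpha o_\alpha(t'_\alpha)^{-1}$ is regular at $\bar w_\alpha$, and by unitarity also at $w_\alpha$. So $W'_\alpha:=(a'_\alpha,t'_\alpha,o_\alpha^{-1})$ is a word with product $\Gamma_\alpha$ whose letters are real on that circle.

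Let $W'=(W'_1,e^{\ri\varphi^1},\dots,W'_d,e^{\ri\varphi^d})$. By Lemma \ref{Lm:word}, $\Delta':=(W')-(W)$ is holomorphic on $\bA$. Replacing $W$ by $W'$ in \eqref{form} changes $\Theta$ by $\Delta'(w)-\Delta'(pw)$, which has mean zero. Splitting the result as in \eqref{sumTh}, we find
\[
\omega=\sum_\alpha(Q_\alpha|e^{\ri\varphi^\alpha}|Q_\alpha^{-1})+\sum_\alpha\langle\Theta'_\alpha\rangle,\qquad
\Theta'_\alpha=(Q_{\alpha-1}|W'_\alpha(w)|Q_\alpha^{-1})-(W'_\alpha(pw)).
\]
The first sum is the form in \eqref{Darb}. The function $\Theta'_\alpha$ is holomorphic for $|r_\alpha|<|w|<|r_\alpha|/p$, so its mean may be taken over $|w|=|r_\alpha|p^{-1/2}$. On this circle $pw=r_\alpha^2/\bar w$. The reflection principle and (W1) then give
\[
\overline{\Theta'_\alpha}=(Q_{\alpha-1}^{-1}|W'_\alpha(pw)|Q_\alpha)-(W'_\alpha(w))=-\Theta'_\alpha .
\]
The second sum is therefore purely imaginary. It vanishes because $\omega$ is real.
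\end{proof}

Formula \eqref{Darb} is a real form of the elliptic Ruijsenaars chain \cite{ZZ,AH}, reduced at fixed values of the sums $\sum_j(q_j^{\alpha-1}-q_j^\alpha)$. For $d=1$ it gives
\be
\Re\tr F^1=|\vartheta(\gamma)|\sum_{j=1}^n\cos\varphi_j\prod_{k\neq j}\bigl|\vartheta(\gamma)^2\bigl(\wp(\gamma)-\wp(q_{jk})\bigr)\bigr|^{1/2},
\ee
where $\wp$ has periods $2\pi$ and $\tau$. Up to normalization, this is the Hamiltonian compactified in \cite{FG}.

\subsection{All Lax matrices and all spectral curves}

Suppose that the $w_\alpha$ lie in the upper half-plane, which can be arranged by the signs of the $r_\alpha$. Let $\Pi$ be the closed lower half-plane with the origin removed. We call $(B,\cL)$ an \emph{inner pair} if $B\in\UU(n)$ and $\cL$ is a holomorphic matrix function on $\Pi$ with the following properties: it is unitary on $\R^\times$, it satisfies \eqref{I5}, and the zeros of $\det\cL$ are simple and form the set $\bigcup_\alpha p^\Z\bar w_\alpha$.

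We call a polynomial $\chi=\mu^n+\sum_{k=1}^n\chi_k(w)\mu^{n-k}$ \emph{admissible} if
\begin{itemize}
\item each $\chi_k$ is holomorphic on $\Pi$ and $\chi_k(pw)=e^{-\ri k\gamma}\chi_k(w)$;
\item the zeros of $\chi_n$ are simple and form the set $\bigcup_\alpha p^\Z\bar w_\alpha$;
\item for $w\in\R^\times$ all roots of $\chi$ lie on the unit circle.
\end{itemize}
The \emph{spectral curve} $S_\chi$ is the quotient of $\{\chi=0\}\subset\Pi\times\C$ by $(w,\mu)\mapsto(pw,e^{-\ri\gamma}\mu)$. It covers the annulus $\Pi/p^\Z$.

\begin{theorem}\label{Thm:Glob}
\begin{enumerate}
\item[(1)] The map \eqref{I4} gives a bijection from $\Phi^{-1}(e^{\ri\gamma})\subset\cN$ onto the set of inner pairs.
\item[(2)] The range of $\det(\mu-\cL(w))$ on $\cN^\red$ is the set of all admissible polynomials.
\item[(3)] If $S_\chi$ is reduced and smooth, then the level set of $\chi$ in $\cN^\red$ is in canonical bijection with the torus $\operatorname{Hom}(H_1(S_\chi,\Z),\UU(1))$.
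\end{enumerate}
\end{theorem}

Part (2) is an analogue, for the annulus, of the description of distinguished varieties by Agler and McCarthy \cite{AM}. The proof uses the following case of Donaldson's theorem \cite[Theorem 1]{Do}. On a holomorphic vector bundle over a compact connected Riemann surface with non-empty boundary, a smooth Hermitian metric given over the boundary has a unique extension to a flat Hermitian metric.

\begin{proof}
(1) For fixed $B_{\alpha-1}$, consider the map that sends a point of $\cO_\alpha=\C\mathbb P^{n-1}$ to the hyperplane $\operatorname{im}L_\alpha(\bar w_\alpha)$. If its differential kills a real tangent vector $X$, then $L_\alpha^{-1}X(L_\alpha)$ is holomorphic at $\bar w_\alpha$. Being anti-Hermitian on the real axis, it is holomorphic at $w_\alpha$ too. So $X=0$ by Lemma \ref{Lm:inj}. The map is thus a covering between projective spaces, and hence a bijection.

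Given an inner pair, there is therefore exactly one point of $\cO_1$ for which $L_1^{-1}\cL$ is holomorphic at $\bar w_1$. By quasi-periodicity, $L_1^{-1}\cL$ is then holomorphic on $\Pi$. This determines $B_1$, and we repeat the argument at $\bar w_2,\dots,\bar w_d$. The remainder $A(w)=(L_1\cdots L_d)^{-1}\cL$ is regular on $\Pi$ and unitary on $\R^\times$. It extends by reflection to $\C^\times$, and satisfies $A(pw)=e^{-\ri\gamma}B_dA(w)B_0^{-1}$. By Lemma \ref{Lm:const} it is constant, and the last equation is then the moment map constraint.

(2) The characteristic polynomial of an inner pair is admissible. Conversely, let $\chi$ be admissible. Let $\pi:\hat S\to\Pi/p^\Z$ be the normalization of $S_\chi$, each component being repeated according to its multiplicity.

The covering $\pi$ is unramified over the boundary. To see this, write a root near a real point $w_*$ as $\exp\bigl(\ri\sum_jc_j(w-w_*)^{j/e}\bigr)$. All its determinations are unimodular for real $w$ on both sides of $w_*$. Hence $c_j$ and $c_je^{\ri\pi j/e}$ are real, so $c_j=0$ unless $e$ divides $j$.

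Take any flat unitary line bundle on $\hat S$, and let $\cV$ be its direct image. Over the boundary, $\cV$ carries the orthogonal sum metric, for which multiplication by $\mu$ is unitary. Extend this metric to a flat one, and choose a parallel unitary frame over $\Pi$. Sections of $\cV$ become vector functions with $\psi(pw)=B^{-1}\psi(w)$ for some $B\in\UU(n)$. Multiplication by $\mu$ becomes a matrix $\cL(w)$ with characteristic polynomial $\chi$, which is holomorphic up to the boundary by reflection. Then $(B,\cL)$ is an inner pair, and (1) applies.

(3) An inner pair defines a flat unitary bundle $\cV$ on the annulus, on which $\mu$ acts by $\cL$. If $S_\chi$ is reduced and smooth, then $\cV$ is a torsion-free module of rank one on $S_\chi$. It is therefore the direct image of a unique line bundle, as in \cite{BNR}. Over the boundary the eigenvalues are distinct and the eigenlines are orthogonal. So the boundary metric of $\cV$ comes from a boundary metric on this line bundle, which has a unique flat extension.

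By the uniqueness in Donaldson's theorem, this construction is inverse to the one in (2), on isomorphism classes. Flat unitary line bundles are classified by $\operatorname{Hom}(H_1(S_\chi,\Z),\UU(1))$, which completes the proof.
\end{proof}

\section{Summary and open problems}\label{S:End}

We attached an elliptic Lax matrix to every point of a finite-dimensional quasi-Hamiltonian constraint set, and expressed the $2$-form as a contour integral in its terms. This formula gave both the involutivity of the spectral invariants and the isotropy of their level sets, and hence Liouville integrability on all strata. For $\UU(n)$ the result is a real form of the elliptic spin RS model with complete flows. It lives on a closed symplectic manifold that is independent of $p$ and contains the phase space of \cite{FF} as a dense open subset.

The following questions are not answered here.
\begin{enumerate}
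\item The minuscule condition was used to obtain the square linear system \eqref{lin}. Is there an elliptic system on the compact moduli space when the boundary holonomies are arbitrary?
\item At integral level, quantization of $\cN^\red$ should give a space of conformal blocks on the torus. It is natural to expect that the quantum Hamiltonians are transfer matrices of restricted elliptic face models.
\item The level sets over singular spectral curves, and the singularities of the action variables along them, remain to be described.
\item A version of \eqref{I4} with a reflection symmetry might produce compact elliptic spin systems of van Diejen type.
\end{enumerate}

\appendix
\section{Auxiliary technical results}\label{S:App}

We consider matrix functions of a point $y$ of a manifold $Y$ and a complex variable $s$ near $0$. Such a function is \emph{regular} if it is smooth in $(y,s)$, holomorphic in $s$ and invertible, including at $s=0$. It is \emph{fixed} if it is diagonal, independent of $y$, and has non-zero meromorphic entries.

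\begin{lemma}\label{Lm:word}
If every letter of a word is regular or fixed, and its product is $1$, then its $2$-form on $Y$ is holomorphic at $s=0$.
\end{lemma}
\begin{proof}
The Laurent coefficients are continuous on $Y$, and the hypotheses hold on every open subset. We may therefore replace $Y$ finitely many times by a non-empty open subset.

Let $\delta_j$ be the diagonal matrix with $s$ in place $j$ and $1$ elsewhere. A fixed letter is a product of matrices $\delta_j$, a fixed regular matrix and a scalar power of $s$. By (W1) and (W2), we may assume that each letter is regular or one of the $\delta_j$, and that the product is a scalar power of $s$. Merging two adjacent regular letters changes the $2$-form by a holomorphic term.

Consider a subword $(g,\delta_j)$ with $g$ regular. Let $\psi$ be the $j$-th row of $g^{-1}$ at $s=0$, and let $i$ be the least index for which $\psi_i$ is not identically zero on $Y$. Shrink $Y$ so that $\psi_i$ vanishes nowhere. Let $\beta^{-1}$ be the identity matrix with its $i$-th row replaced by $\psi$. Then $\beta$ is regular and upper triangular. The $i$-th row of $\beta^{-1}g\delta_j$ vanishes at $s=0$, so
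\[
g':=\delta_i^{-1}\beta^{-1}g\,\delta_j
\]
is holomorphic. It is regular, since $\det g'=\det g/\det\beta$. Moreover,
\[
(g|\delta_j)=0,\qquad (\beta|\delta_i|g')=(\beta|\beta^{-1}g\delta_j)=(\beta|\beta^{-1}g).
\]
Thus, replacing $(g,\delta_j)$ by $(\beta,\delta_i,g')$ changes the $2$-form by a holomorphic term.

Start with the letter $1$ on the left and apply these moves from left to right. We arrive at a word $(\beta_1,\delta_{i_1},\dots,\beta_l,\delta_{i_l},g)$ with all $\beta_k$ regular and upper triangular, and with $g$ regular. Since the product is scalar, $g$ is upper triangular as well. For such a word, \eqref{word} involves only the logarithmic differentials along $Y$ of the diagonal entries of the letters. These vanish for the $\delta_i$ and are holomorphic for the other letters.
\end{proof}

\begin{lemma}\label{Lm:Smith}
Suppose that $s^l\Psi$ is smooth in $(y,s)$ and holomorphic in $s$ for some $l$, and that $\det\Psi(y,\cdot)\not\equiv0$ for every $y$. Then $\Psi=g\,\diag(s^{m_1},\dots,s^{m_n})\,g'$ over a non-empty open subset of $Y$ and for small $s$, with regular $g,g'$ and constant integers $m_j$.
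\end{lemma}
\begin{proof}
Let $m_1$ be the least order at $s=0$ of an entry of $\Psi$, taken over all entries and all $y$. Near a point where it is attained, one entry is $s^{m_1}$ times a unit, and it divides all the other entries. Regular row and column operations bring $\Psi$ to the form $\diag(s^{m_1},\Psi')$. The claim follows by induction on the size.
\end{proof}

\end{document}
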